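\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sn}{\mathfrak s}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Optimal Heat Kernel Bounds on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract} Let $(X,d,\mu)$ be an $RCD^*(0,N)$ space with heat
kernel $p_t$. We prove that $\mu(B(y,\sqrt t))e^{d^2/4t}p_t(x,y)$, where
$d=d(x,y)$, lies between dimensional multiples of $(1+d/\sqrt t)^{-(N-1)/2}$
and $(1+d/\sqrt t)^{3(N-1)/2}$. Both exponents are optimal, even among smooth
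manifolds. Under a negative lower curvature bound we likewise determine the
best possible lower and upper bounds, up to dimensional constants, for all
times and distances. Gradient bounds are obtained as a consequence.
\end{minipage}
\end{center}

\section{Introduction and main results}

On a complete $N$-dimensional Riemannian manifold with non-negative Ricci
curvature, write $V(y,r)$ for the volume of the ball $B(y,r)$. The estimate
of Li and Yau \cite{LY} for the heat kernel states that, for each
$\epsilon\in(0,1)$,
\begin{equation}\label{LY}
\frac{1}{C(\epsilon)V(y,\sqrt t)}\exp\Big(-\frac{d^2(x,y)}{(4-\epsilon)t}\Big)
\le p_t(x,y)\le
\frac{C(\epsilon)}{V(y,\sqrt t)}\exp\Big(-\frac{d^2(x,y)}{(4+\epsilon)t}\Big).
\end{equation}
Negative lower curvature bounds were treated in \cite{LY} and by Sturm
\cite{St92}. Jiang, Li and Zhang \cite{JLZ} extended \eqref{LY} to
$RCD^*(0,N)$ spaces and, with additional factors $e^{\pm C_2(\epsilon)t}$, to
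$RCD^*(K,N)$ spaces with $K<0$.

One cannot put $\epsilon=0$ in \eqref{LY}, as antipodal points of a sphere
show \cite{Mo}, so a correction factor is needed. Upper bounds with the exact
Gaussian $e^{-d^2/4t}$ were proved by Davies \cite{Da93} and Sikora
\cite{Si}; see also \cite{CS}. Xu \cite{Xu} asked for correction factors on
both sides of \eqref{LY}. On manifolds with non-negative Ricci curvature he
obtained $(1+d/\sqrt t)^{-N}$ in the lower bound and $(1+d/\sqrt t)^{2N}$ in
the upper bound. Our first result gives the optimal factors.

\begin{thm}\label{T0}
Let $(X,d,\mu)$ be an $RCD^*(0,N)$ space with $N\in[1,\infty)$. There is a
constant $C=C(N)$ such that, for all $t>0$ and $x,y\in X$, with $d=d(x,y)$,
\begin{equation}\label{main0}
\frac1C\Big(1+\frac d{\sqrt t}\Big)^{-\frac{N-1}2}
\frac{e^{-d^2/4t}}{V(y,\sqrt t)}
\le p_t(x,y)\le
C\Big(1+\frac d{\sqrt t}\Big)^{\frac{3(N-1)}2}
\frac{e^{-d^2/4t}}{V(y,\sqrt t)}.
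\end{equation}
\end{thm}

\begin{cor}\label{C0}
In the setting of Theorem \ref{T0}, for all $t>0$, $x\in X$ and
$\mu$-a.e.\ $y\in X$,
\[
|\nabla p_t(x,\cdot)|(y)\le
C(N)\Big(1+\frac d{\sqrt t}\Big)^{\frac{3N-1}2}
\frac{e^{-d^2/4t}}{\sqrt t\,V(y,\sqrt t)}.
\]
\end{cor}

The upper bound in \eqref{main0} is a short deduction from Sikora's estimate
and the volume comparison for annuli. The new point there is that its
exponent is attained. The lower bound needs a different idea: we estimate
$p_t$ from below by the entropy of the heat kernel based at a midpoint.

Now let $K<0$ and $N>1$. Put $m:=N-1$, and rescale the distance so that
$K=-m$. Define
\begin{align*}
L_1(t,d)&:=e^{-(d+mt)^2/4t}\times
\begin{cases}
\Big(\dfrac{1+d}{1+d/\sqrt t}\Big)^{m/2},&t\le1,\\[3mm]
\dfrac{1+d}{\sqrt t\,(t+d)},&t>1,
\end{cases}\\[2mm]
U_1(t,d)&:=e^{-(d-mt)_+^2/4t}\times
\begin{cases}
\dfrac{(1+d/\sqrt t)^{3m/2}}{(1+d)^{m/2}},&t\le1,\\[3mm]
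\dfrac{(1+d/t)^{m+1}}{1+(d-mt)_+/\sqrt t},&t>1.
\end{cases}
\end{align*}

\begin{thm}\label{T1}
Let $(X,d,\mu)$ be an $RCD^*(-(N-1),N)$ space with $N\in(1,\infty)$. There is
a constant $C=C(N)$ such that, for all $t>0$ and $x,y\in X$, with $d=d(x,y)$
and $R=\min\{\sqrt t,1\}$,
\[
\frac{L_1(t,d)}{C\,V(y,R)}\le p_t(x,y)\le\frac{C\,U_1(t,d)}{V(y,R)}.
\]
\end{thm}

\begin{cor}\label{C1}
In the setting of Theorem \ref{T1}, for all $t>0$, $x\in X$ and
$\mu$-a.e.\ $y\in X$,
\[
|\nabla p_t(x,\cdot)|(y)\le
C(N)\Big(\frac1R+\frac dt\Big)\frac{U_1(t,d)}{V(y,R)}.
\]
\end{cor}

Here the radius is truncated at the curvature scale. Since
$V(y,1)\le V(y,\sqrt t)\le Ce^{m\sqrt t}V(y,1)$ for $t\ge1$, Theorem
\ref{T1} implies \cite[Theorem 1.2]{JLZ}.

The last theorem shows that these estimates cannot be improved. To treat both
cases together, write $K=-m\kappa$ with $\kappa\in\{0,1\}$. For $\kappa=0$
put $R=\sqrt t$ and
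\[
L_0(t,d):=(1+d/\sqrt t)^{-m/2}e^{-d^2/4t},\qquad
U_0(t,d):=(1+d/\sqrt t)^{3m/2}e^{-d^2/4t}.
\]

\begin{thm}\label{T2}
Let $N\in(1,\infty)$ and $\kappa\in\{0,1\}$.

{\rm(i)} Fix any $t>0$ and $d\ge0$, and consider $V(y,R)p_t(x,y)$ over all
$RCD^*(-m\kappa,N)$ spaces and all pairs of points at distance $d$. Its
infimum is comparable to $L_\kappa(t,d)$ and its supremum to $U_\kappa(t,d)$,
with constants depending only on $N$. If $N$ is an integer, the same holds
over complete smooth $N$-manifolds with sectional curvature at least
$-\kappa$.

{\rm(ii)} Neither exponent in \eqref{main0} can be improved even if $C$ may
depend on the space.

{\rm(iii)} With a constant depending only on $N$, the exponent in Corollary
\ref{C0} is optimal.

{\rm(iv)} If $N$ is an integer and $C=C(N)$, the exponent in the lower bound
of \eqref{main0} remains optimal when $V(y,\sqrt t)$ is replaced by
$\max\{V(x,\sqrt t),V(y,\sqrt t)\}$.
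\end{thm}

Notice that the two bounds react differently to symmetrization. If
$V(y,\sqrt t)$ is replaced by $(V(x,\sqrt t)V(y,\sqrt t))^{1/2}$, the optimal
upper exponent drops to $N-1$ by \cite{Si,Mo}, whereas the lower one stays
$-(N-1)/2$ by (iv). Our examples for the exponent $3(N-1)/2$ are compact, and
we do not claim its optimality within the class of non-compact spaces.

Section 2 collects known estimates and some facts on one-dimensional models.
Theorems \ref{T0} and \ref{T1} and their corollaries are proved in Section 3,
and Theorem \ref{T2} in Section 4.

As for notation, $C$ and $c$ denote positive constants depending only on $N$.
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for
$A\lesssim B\lesssim A$. Balls are open, $V(x,r)=\mu(B(x,r))$,
$d_x=d(x,\cdot)$ and $g_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$. We set $\sn(r)=r$
if $\kappa=0$ and $\sn(r)=\sinh r$ if $\kappa=1$. A condition such as
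$\kappa t\le4$ is void when $\kappa=0$.

\section{Preliminaries}

\subsection{Consequences of the curvature-dimension condition}

Throughout, $(X,d,\mu)$ is an $RCD^*(-m\kappa,N)$ space in the sense of
\cite{EKS}, $\mu$ has full support, and $H_t=e^{t\Delta}$. The space is
proper and geodesic, the heat kernel is continuous and symmetric, and
$H_t1=1$.

By \cite{CMi,LiZ} the space satisfies $CD(-m\kappa,N)$. Hence
$V(x,r)/\int_0^r\sn^m$ is non-increasing in $r$ \cite{St06}. In particular,
\begin{equation}\label{doub}
V(x,R)\lesssim(R/r)^NV(x,r),\qquad r\le R,\quad\kappa R\le4.
\end{equation}
The same monotonicity gives
$V(x,b)-V(x,a)\le V(x,r)\int_a^b\sn^m/\int_0^r\sn^m$ for $r\le a<b$. If
$d=d(x,y)$, then $B(y,R)\subset B(x,d+R)\setminus B(x,d-R)$, and so
\begin{equation}\label{ann}
V(y,R)\lesssim\Big(\frac Rr\Big)^N\Big(\frac{\sn(d)}R\Big)^mV(x,r),
\qquad r\le R\le d/2,\quad\kappa R\le2.
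\end{equation}
Combining \eqref{doub} and \eqref{ann}, we have for all $x,y\in X$
\begin{equation}\label{centre}
V(y,R)\lesssim e^{md(x,y)/R}V(x,R),\qquad\kappa R\le1.
\end{equation}

From \cite[Theorems 1.1, 1.2 and Section 3]{JLZ} we take the following rough
bounds. For $\kappa t\le8$, with the derivatives understood almost
everywhere,
\begin{equation}\label{rough}
p_t(x,\cdot)\gtrsim\frac{e^{-d_x^2/3t}}{V(x,\sqrt t)},\qquad
\big(p_t+\sqrt t\,|\nabla p_t|+t|\partial_tp_t|\big)(x,\cdot)
\lesssim\frac{e^{-d_x^2/5t}}{V(x,\sqrt t)}.
\end{equation}
In particular, $H_t(e^{ad_x/\sqrt t})(x)\le C(N,a)$ for such $t$.

The parabolic Harnack inequality of \cite{GM,Ji} gives, for $0<s<t$ and
$\kappa t\le8$,
\begin{equation}\label{H}
u(s,y)\le u(t,z)\Big(\frac ts\Big)^{N/2}
\exp\Big(\frac{(1+C\kappa t)\,d^2(y,z)}{4(t-s)}\Big),
\end{equation}
where $u(t,\cdot)=H_tf$ with $0\le f\in L^1(X)$, or $u(t,\cdot)=p_t(x,\cdot)$.
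Taking $f=p_{s-r^2/2}(x,\cdot)$ and the times $r^2/2$ and $3r^2/2$, we get,
with no upper restriction on $s$,
\begin{equation}\label{Hloc}
p_s(x,y)\lesssim p_{s+r^2}(x,z),\qquad d(y,z)\le r\le\sqrt s,\quad\kappa r\le2.
\end{equation}

We shall also use Wang's log-Harnack inequality \cite{Wa} and the reverse
Poincar\'e inequality; for the present setting see \cite{AGS} and
\cite[Proposition 4.1]{Li}. They imply
\begin{align}
H_t(\log f)(y)&\le\log H_tf(x)+\Big(\frac1{4t}+\frac{m\kappa}2\Big)d^2(x,y),
&&0\le f\in L^\infty(X),\label{logH}\\
|\nabla H_tf|^2&\le\Big(\frac1{2t}+m\kappa\Big)H_t(f^2)\quad\mu\text{-a.e.},
&&f\in L^2(X).\label{rP}
\end{align}

Finally, the Davies--Gaffney estimate holds on $X$ \cite[Section 5]{JLZ}, so
the wave equation propagates at speed at most one \cite[Theorem 2]{Si}.
Since $H_t=2\int_0^\infty g_t(s)\cos(s\sqrt{-\Delta})\,ds$, functions
$f_1,f_2\in L^2(X)$ whose supports are at distance at least $D>0$ satisfy
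\begin{equation}\label{wave}
\Big|\int_Xf_2H_tf_1\,d\mu\Big|
\le2\|f_1\|_2\|f_2\|_2\int_D^\infty g_t(s)\,ds
\lesssim\frac{\sqrt t}De^{-D^2/4t}\|f_1\|_2\|f_2\|_2.
\end{equation}

\subsection{One-dimensional models}

Let $m>0$, let $I$ be a closed interval, and let $f$ be continuous on $I$ and
positive in its interior. If $f''\le\kappa f$ in the sense of distributions,
then $I_f:=(I,|\cdot|,f^m\,dr)$ is an $RCD^*(-m\kappa,N)$ space; see
\cite{CMi}. Suppose that $(f^{m/2})''\le qf^{m/2}$ on an open interval
$J\subset I$, where $q$ is continuous. Then the heat kernel of $I_f$
satisfies, for $u,v\in J$,
\begin{equation}\label{FK}
p_t(u,v)\ge\frac{g_t(u-v)}{(f(u)f(v))^{m/2}}\,
\E\Big[e^{-\int_0^tq(\omega_s)\,ds};\ \omega\subset J\Big].
\end{equation}
Here $\omega$ is the Brownian bridge from $u$ to $v$ in time $t$, for the
generator $\partial_r^2$. Indeed, on a relatively compact subinterval of $J$,
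the Dirichlet kernel of $\partial_r^2-q$ divided by $(f(u)f(v))^{m/2}$ is a
subsolution of the heat equation of $I_f$ with the same initial datum. The
Feynman--Kac formula and an exhaustion give \eqref{FK}. Recall also that a
bridge which starts at height $a>0$ and ends at height $b>0$ above a straight
line meets that line with probability $e^{-ab/t}$. We refer to \cite{RY} for
the standard facts on Brownian and Bessel processes used below.

Let $\cL=\partial_r^2+m\coth r\,\partial_r$ be the Laplacian of
$[0,\infty)_{\sinh}$. Denote its semigroup by $Q_t$, its heat kernel by
$k_t$, and its diffusion started at $0$ by $Z_t$. We have
\begin{equation}\label{q}
\cL\big(G\sinh^{-m/2}\big)=(G''-q_0G)\sinh^{-m/2},\qquad
q_0(r)=\frac{m^2}4+\frac{m(m-2)}{4\sinh^2r}.
\end{equation}
The next lemma is the comparison argument of Cheeger and Yau \cite{CY}, in
the form used in \cite{St92,JLZ}.

\begin{lem}\label{comp}
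Let $\kappa=1$ and $y\in X$.

{\rm(i)} Let $F\ge0$ be smooth on $(0,T]\times[3,\infty)$ and non-increasing
in $r$, with $\partial_sF\le\cL F$ and $e^{r^2/5s}F(s,r)$ bounded. If
$F(s,d_y)\le p_s(y,\cdot)$ on $\{3\le d_y\le4\}$ for all $s\le T$, then the
same holds on $\{d_y\ge3\}$.

{\rm(ii)} If $\phi\ge0$ is continuous and non-increasing, then $Q_t\phi$ is
non-increasing and $H_t(\phi\circ d_y)\ge(Q_t\phi)\circ d_y$. If $\phi\ge0$
is continuous and non-decreasing, then
$H_t(\phi\circ d_y)\le(Q_t\phi)\circ d_y$.
\end{lem}

\begin{proof}
The sharp Laplacian comparison \cite{Gi,CMo} reads
$\Delta d_y^2\le2+2md_y\coth d_y$ on $X$. In (i), the function
$w=F(s,d_y)-p_s(y,\cdot)$ is therefore a weak subsolution on $\{d_y>3\}$. Its
positive part vanishes where $d_y\le4$, is bounded in $L^2$, and tends to $0$
in $L^2$ as $s\to0$. Testing with $\chi^2w_+$, where $\chi$ is a Lipschitz
cut-off, gives
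$\frac d{ds}\int\chi^2w_+^2\,d\mu\le2\int|\nabla\chi|^2w_+^2\,d\mu$. Letting
$\chi\uparrow1$ yields $w_+=0$.

In (ii), $Q_t$ preserves monotonicity because one-dimensional diffusions can
be coupled so as to keep their order. Let $\phi$ first be smooth,
non-increasing, compactly supported and constant near $0$. Then $Q_s\phi$ is
a smooth function of $r^2$ with Gaussian decay, and the argument above
applies on all of $X$ to $w=(Q_s\phi)\circ d_y-H_s(\phi\circ d_y)$. The
general statements follow by monotone approximation and $H_t1=Q_t1=1$.
\end{proof}

For integer $N$, estimates of the following kind can be read off from the
hyperbolic heat kernel bounds of \cite{DM}. We give a proof for all real
$N>1$.

\begin{lem}\label{model}
Let $s\ge1$. For $u,v\ge2$ and $r\in\R$,
\begin{align}
k_s(u,v)&\gtrsim\min\{1,u/s\}\,e^{-m^2s/4-m(u+v)/2}g_s(u-v),\label{mlow}\\
\PP\big(\log(2\cosh Z_s)\ge r\big)&\lesssim
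(1+r_+/s)^{m/2}\int_r^\infty g_s(w-ms)\,dw.\label{mtail}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{FK} with $J=(1,\infty)$ and $q=m^2/4+Ce^{-2r}$. The bridge stays
in $J$ with probability $1-e^{-(u-1)(v-1)/s}\gtrsim\min\{1,u/s\}$.
Conditioned on this event, $\omega-1$ is a three-dimensional Bessel bridge,
that is, the norm of a Brownian bridge in $\R^3$ with a random endpoint. At
time $\tau$ the latter bridge has density at most
$C\min\{\tau,s-\tau\}^{-3/2}$. Hence the conditional expectation of
$\int_0^se^{-2\omega_\tau}d\tau$ is at most
$C\int_0^\infty\min\{1,\tau^{-3/2}\}\,d\tau\lesssim1$. Jensen's inequality
now gives \eqref{mlow}.

For \eqref{mtail}, let $\Theta$ be independent of $Z$, with density
proportional to $\sin^{m-1}\theta$ on $(0,\pi)$. Put
$P(r,\theta)=\cosh r+\sinh r\cos\theta$. Direct differentiation shows that
\[
\Big(\cL+\frac{\partial_\theta^2+(m-1)\cot\theta\,\partial_\theta}
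{\sinh^2r}\Big)P^\alpha=\alpha(\alpha+m)P^\alpha.
\]
So the smooth even function $r\mapsto\E P(r,\Theta)^\alpha$, which is the
classical spherical function, is an eigenfunction of $\cL$ with eigenvalue
$\alpha(\alpha+m)$. For imaginary $\alpha$ it is bounded, and therefore
$Y:=\log P(Z_s,\Theta)$ satisfies $\E e^{\alpha Y}=e^{\alpha(\alpha+m)s}$.
Thus $Y$ has density $g_s(\cdot-ms)$.

If $r\le1$, the right side of \eqref{mtail} is at least $c$. Let $r>1$ and
$\eta=(2+r/s)^{-1}$. Suppose that $2\cosh Z_s\ge e^r$ and
$\cos\Theta\ge1-\eta$. Then $1-\tanh Z_s\le4e^{-2r}\lesssim\eta$, whence
\[
Y=\log(2\cosh Z_s)+\log\frac{1+\tanh Z_s\cos\Theta}2\ge r-C\eta.
\]
Now $\PP(\cos\Theta\ge1-\eta)\asymp\eta^{m/2}$. Moreover
$\PP(Y\ge r-C\eta)\lesssim\PP(Y\ge r)$, because the logarithmic derivative of
the tail of $Y$ is $O(1/\eta)$ on $(-\infty,r]$. By independence,
\eqref{mtail} follows.
\end{proof}

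\section{Heat kernel bounds}

We start with a lower bound that has no correction factor. It is known that
\eqref{logH} yields Gaussian lower bounds when $\mu$ is a probability
measure; see \cite{AGS,ATW}. Here we apply it twice from a midpoint, which
retains the volume term.

\begin{lem}\label{mid}
Let $w$ be a midpoint of $x,y\in X$, and let $d=d(x,y)$. If $\kappa t\le4$
and $\kappa d\le4$, then
\[
p_t(x,y)\gtrsim\frac{e^{-d^2/4t}}{V(w,\sqrt t)}.
\]
\end{lem}

\begin{proof}
Write $u_z=p_{t/2}(z,\cdot)$. All integrals below converge absolutely by
\eqref{rough}. Apply \eqref{logH} at time $t/2$ to $f=\min\{u_w/u_x,k\}$.
Since $H_{t/2}f(x)\le1$, letting $k\to\infty$ gives
\[
\int_Xu_w\log\frac{u_w}{u_x}\,d\mu\le\frac{d^2}{8t}+C.
\]
The same holds with $y$ in place of $x$. Jensen's inequality for the
probability measure $u_w\mu$ then yields
\[
\log p_t(x,y)=\log\int_X\frac{u_xu_y}{u_w}\,u_w\,d\mu
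\ge\int_Xu_w\log u_w\,d\mu-\frac{d^2}{4t}-C.
\]
By \eqref{rough}, $\log u_w\ge-\log V(w,\sqrt t)-C-d_w^2/t$ and
$\int_Xd_w^2u_w\,d\mu\lesssim t$. The lemma follows.
\end{proof}

Next we choose a favourable midpoint inside a given ball around $y$.

\begin{prop}\label{key}
Let $0<\sqrt s\le R\le d=d(x,y)$, with $\kappa R\le2$ and $\kappa d\le4$.
Then
\[
V(y,R)\,p_s(x,y)\gtrsim R\Big(\frac Rd\Big)^{m/2}g_s(d).
\]
\end{prop}

\begin{proof}
Let $\gamma:[0,d]\to X$ be a unit speed geodesic from $y$ to $x$, and put
$\delta=\frac1{16}\sqrt{sR/d}\le R/16$. The balls $B(\gamma_r,\delta)$ with
$r=R/4+2j\delta<R/2$, $j=0,1,\dots$, are disjoint and contained in $B(y,R)$.
There are at least $R/(8\delta)$ of them. Hence some $r\in[R/4,R/2)$
satisfies $V(\gamma_r,\delta)\le8\delta V(y,R)/R$.

Put $\tau=2rs/d<s$. Then $\sqrt\tau\le16\delta$, and $\gamma_r$ is a midpoint
of $y$ and $\gamma_{2r}$. Lemma \ref{mid} and \eqref{doub} give
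\[
p_\tau(y,\gamma_{2r})\gtrsim\frac R{\delta\,V(y,R)}\,e^{-2rd/4s}.
\]
Since $(d-2r)^2/(s-\tau)=d(d-2r)/s$ and $\kappa d\le4$, the Harnack
inequality \eqref{H} gives
\[
p_s(y,x)\gtrsim\Big(\frac Rd\Big)^{N/2}e^{-d(d-2r)/4s}\,p_\tau(y,\gamma_{2r}).
\]
Combine the two estimates and insert the value of $\delta$.
\end{proof}

The second estimate of the next lemma is due to Sikora
\cite[Theorem 4]{Si}. We include a proof because the first one will be needed
as well.

\begin{lem}\label{sik}
Let $\kappa t\le4$, $r\ge2\sqrt t$ and $\lambda=t/r$. Then
\begin{equation}\label{tail}
\|p_t(y,\cdot)\|_{L^2(X\setminus B(y,r))}\lesssim
\frac{\sqrt t}r\,\frac{e^{-r^2/4t}}{V(y,\lambda)^{1/2}}.
\end{equation}
If moreover $d(x,y)=r$, then
\begin{equation}\label{point}
p_t(x,y)\lesssim\frac{\sqrt t}r\,
\frac{e^{-r^2/4t}}{V(x,\lambda)^{1/2}V(y,\lambda)^{1/2}}.
\end{equation}
\end{lem}

\begin{proof}
Put $\chi_z=1_{B(z,\lambda)}/V(z,\lambda)$. By \eqref{Hloc} and symmetry,
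\[
p_t(y,\cdot)\lesssim H_{t+\lambda^2}\chi_y,\qquad
p_t(x,y)\lesssim\int_X\chi_xH_{t+2\lambda^2}\chi_y\,d\mu.
\]
For $j=1,2$ we have $r-j\lambda\ge r/2$ and
$(r-j\lambda)^2/(t+j\lambda^2)\ge r^2/t-3j$. Both claims now follow from
\eqref{wave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
For $d\le2\sqrt t$ use \eqref{rough}. Let $d\ge2\sqrt t$. The lower bound is
Proposition \ref{key} with $s=t$ and $R=\sqrt t$. For the upper bound,
estimate $V(y,\lambda)$ in \eqref{point} by \eqref{doub} and $V(x,\lambda)$
by \eqref{ann}, both with $R=\sqrt t$. As $R/\lambda=d/\sqrt t$, we obtain
\begin{equation}\label{short}
V(y,\sqrt t)\,p_t(x,y)\lesssim
\Big(\frac d{\sqrt t}\Big)^m\Big(\frac{\sn(d)}{\sqrt t}\Big)^{m/2}e^{-d^2/4t},
\qquad d\ge2\sqrt t,\quad\kappa t\le4.
\end{equation}
For $\kappa=0$ this is the claim.
\end{proof}

We turn to Theorem \ref{T1}. For large times, the wave equation argument
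misses the factor $e^{-m^2t/4}$ in the upper bound. Propagating \eqref{short}
by Lemma \ref{comp} recovers this factor but loses $(1+d/t)^{m/2}$. The next
two lemmas avoid both losses. The first is a variant of the method of Nash
\cite{Na} with the exponential weights of Davies \cite{Da87}. Its constant is
independent of $\ell$.

\begin{lem}\label{nash}
Let $\psi$ be $\ell$-Lipschitz, $z\in X$, and
$u_s=e^{\psi-\ell^2s}p_s(z,\cdot)$. If
$\int_Xu_sV(\cdot,1)^{-1/2}d\mu\le M$ for all $s\in[1/2,1]$, then
$\|u_1\|_2\lesssim M$.
\end{lem}

\begin{proof}
Let $E(s)=\|u_s\|_2^2$. The bounds \eqref{rough} justify the computation
\[
E'(s)=-2\|\nabla u_s\|_2^2+2\int_X(|\nabla\psi|^2-\ell^2)u_s^2\,d\mu
\le-2\|\nabla u_s\|_2^2.
\]
For $\tau\le1$ we have
$\|p_\tau(w,\cdot)\|_2^2=p_{2\tau}(w,w)\lesssim\tau^{-N/2}/V(w,1)$. By the
spectral theorem and Minkowski's inequality, for $s\in[1/2,1]$,
\[
\|u_s\|_2\le\|u_s-H_\tau u_s\|_2+\|H_\tau u_s\|_2
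\le\sqrt\tau\,\|\nabla u_s\|_2+C_0M\tau^{-N/4},
\]
where $C_0=C_0(N)$. We may assume $E(1)\ge4C_0^2M^2$. Then
$\tau(s):=(4C_0^2M^2/E(s))^{2/N}\le1$, and this choice of $\tau$ gives
$E'\le-E/(2\tau)$, that is, $\tau'\ge1/N$. Hence $\tau(1)\ge1/(2N)$, which is
the assertion.
\end{proof}

\begin{lem}\label{last}
Let $\kappa=1$, $x\in X$ and $b=\log(2\cosh d_x)$. For all $y,z\in X$ and
$\alpha\ge0$,
\[
V(y,1)\,p_2(z,y)\lesssim(1+\alpha)^{m/2}
e^{2\alpha(\alpha+m)-\alpha(b(y)-b(z))}.
\]
\end{lem}

\begin{proof}
We have
\[
\cL\cosh^\alpha=\big(\alpha(\alpha+m)-\alpha(\alpha-1)\cosh^{-2}\big)
\cosh^\alpha\le\big(\alpha(\alpha+m)+1\big)\cosh^\alpha.
\]
Hence Lemma \ref{comp}(ii) gives
$H_se^{\alpha b}\lesssim e^{\alpha(\alpha+m)s}e^{\alpha b}$ for $s\le1$. The
function $\psi=\alpha b-\frac m2d_y$ is $\ell$-Lipschitz with
$\ell=\alpha+m/2$. By \eqref{centre},
$e^\psi V(\cdot,1)^{-1/2}\lesssim e^{\alpha b}V(y,1)^{-1/2}$. So Lemma
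\ref{nash} yields
\[
\|e^\psi p_1(z,\cdot)\|_2\lesssim e^{\ell^2+\alpha b(z)}V(y,1)^{-1/2}.
\]
Let $T(r)=\int_{\{d_y\ge r\}}p_1(y,\cdot)^2d\mu$. By \eqref{tail},
\eqref{doub} and \eqref{rough}, we have
$T(r)\lesssim(1+r)^{m-1}e^{-r^2/2}/V(y,1)$ for all $r\ge0$. Therefore
\[
\|e^{\ell d_y}p_1(y,\cdot)\|_2^2=T(0)+2\ell\int_0^\infty e^{2\ell r}T(r)\,dr
\lesssim\frac{(1+\ell)^me^{2\ell^2}}{V(y,1)}.
\]
Note that $-\psi\le\ell d_y-\alpha b(y)$ and
$\ell^2=\alpha(\alpha+m)+m^2/4$. The lemma follows by applying the
Cauchy--Schwarz inequality to
$p_2(z,y)=\int_Xe^\psi p_1(z,\cdot)\,e^{-\psi}p_1(y,\cdot)\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $t\in[1/4,4]$ the two expressions in the definition of $L_1$ are
comparable, as are those for $U_1$, and $V(y,\sqrt t)\asymp V(y,1)$. So for
$t\le4$ we may use the first expressions and $R=\sqrt t$.

{\bf(i) The upper bound.} For $t\le4$ it follows from \eqref{rough} and
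\eqref{short}, since $\sinh d\asymp de^d/(1+d)$. Let $t>4$. For $z\in X$ put
$a=d-b(z)\le b(y)-b(z)$, and take $\alpha=(a-2m)_+/4$ in Lemma \ref{last}.
This gives
\[
V(y,1)\,p_2(z,y)\lesssim(1+a_+)^{m/2}e^{-(a-2m)_+^2/8}\lesssim\Phi(a),
\]
where $\Phi(a):=\int_{a_+}^\infty(1+w)^{m/2+1}g_2(w-2m)\,dw$. The function
$\Phi(d-b)$ is a non-decreasing function of $d_x$. By the semigroup property,
Lemma \ref{comp}(ii) and \eqref{mtail},
\begin{align*}
&V(y,1)\,p_t(x,y)\lesssim\E\,\Phi\big(d-\log(2\cosh Z_{t-2})\big)\\
&\quad=\int_0^\infty(1+w)^{\frac m2+1}g_2(w-2m)\,
\PP\big(\log(2\cosh Z_{t-2})\ge d-w\big)\,dw\\
&\quad\lesssim\Big(1+\frac dt\Big)^{\frac m2}\int_d^\infty\!\!\int_0^\infty
(1+w)^{\frac m2+1}g_2(w-2m)\,g_{t-2}\big(r-w-m(t-2)\big)\,dw\,dr.
\end{align*}
The product of the two Gaussians equals $g_t(r-mt)\,g_{2(t-2)/t}(w-2r/t)$.
Consequently
\[
V(y,1)\,p_t(x,y)\lesssim\Big(1+\frac dt\Big)^{\frac m2}
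\int_d^\infty\Big(1+\frac rt\Big)^{\frac m2+1}g_t(r-mt)\,dr\lesssim U_1(t,d).
\]

{\bf(ii) The lower bound.} Let $t\le4$. If $d\le4$, use \eqref{rough} when
$d\le R$, and Proposition \ref{key} with $s=t$ otherwise. For $d>4$, set
\[
F(s,r)=\frac{c\,R^{1+m/2}}{V(y,R)}\,e^{-As}\,\frac{g_s(r)}{\sinh^{m/2}r},
\qquad A=\sup_{r\ge3}|q_0(r)|.
\]
This function decreases in $r$, and $\partial_sF\le\cL F$ for $r\ge3$ by
\eqref{q}. If $c$ is small, Proposition \ref{key} shows that
$F(s,d_y)\le p_s(y,\cdot)$ on $\{3\le d_y\le4\}$ for all $s\le t=R^2$. Lemma
\ref{comp}(i) then gives
\[
V(y,R)\,p_t(x,y)\gtrsim t^{m/4}e^{-md/2-d^2/4t}\asymp L_1(t,d).
\]

Now let $t>4$. The case just proved gives
$V(y,1)p_1(y,\cdot)\gtrsim\phi\circ d_y$ with $\phi(r)=e^{-mr/2}g_1(r)$. By
Lemma \ref{comp}(ii), $V(y,1)p_t(x,y)\gtrsim Q_{t-1}\phi(d)$. Since
$Q_{t-1}\phi$ is non-increasing and $L_1(t,d)\asymp L_1(t,2)$ for $d\le2$, it
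suffices to bound $Q_{t-1}\phi(d)$ for $d\ge2$. By \eqref{mlow},
\[
Q_{t-1}\phi(d)\gtrsim\min\{1,d/t\}\,e^{-m^2t/4-md/2}
\int_2^\infty g_{t-1}(d-v)g_1(v)\,dv.
\]
The integral equals $g_t(d)\int_2^\infty g_{(t-1)/t}(v-d/t)\,dv$, which is at
least $cg_t(d)$. Hence $Q_{t-1}\phi(d)\gtrsim L_1(t,d)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C0} and \ref{C1}]
Fix $t$ and $x$. Outside one null set of points $y$, inequality \eqref{rP}
holds at time $\tau$ with $f=p_{t-\tau}(x,\cdot)$, for all rational
$\tau\in(0,t)$. Given such a $y$, put $\lambda=(1/R+d/t)^{-1}$ and choose a
rational $\tau\in[\lambda^2/4,\lambda^2/2]$. Then $t/2\le t-\tau\le t$. For
$z\in X$ and $d'=d(x,z)$,
\[
\frac{(d'-m\kappa(t-\tau))_+^2}{t-\tau}\ge\frac{(d'-m\kappa t)_+^2}t
\ge\frac{(d-m\kappa t)_+^2}t-\frac{2d(y,z)}\lambda.
\]
The algebraic factor of $U_\kappa(t-\tau,d')$ is at most $C(1+d(y,z)/R)^C$
times that of $U_\kappa(t,d)$. Thus Theorems \ref{T0} and \ref{T1}, with
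\eqref{doub} and \eqref{centre}, give
\[
p_{t-\tau}(x,z)\lesssim\frac{U_\kappa(t,d)}{V(y,R)}\,e^{Cd(y,z)/\lambda}.
\]
Since $H_\tau(e^{2Cd_y/\lambda})(y)\lesssim1$, we conclude from \eqref{rP}
that $|\nabla p_t(x,\cdot)|(y)\lesssim\lambda^{-1}U_\kappa(t,d)/V(y,R)$.
\end{proof}

\section{Optimality of the bounds}

At large distances, the upper bounds are attained on intervals whose density
vanishes at both ends. The following lemma estimates their heat kernels.

\begin{lem}\label{ends}
Consider $I_f$ with $f''\le\kappa f$ and $[0,d]\subset I$. Let
$d\ge16\max\{\sqrt t,\kappa t\}$ and $\lambda=8t/d$. Suppose that, on
$(0,d)$,
\begin{equation}\label{pot}
(f^{m/2})''\le\Big(\frac{\kappa m^2}4+\frac C{r^2}+\frac C{(d-r)^2}\Big)f^{m/2}.
\end{equation}
Then
$p_t(0,d)\gtrsim\big(f(\lambda)f(d-\lambda)\big)^{-m/2}e^{-\kappa m^2t/4}g_t(d)$.
\end{lem}

Notice that \eqref{pot} holds for every concave $f$, since then
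$|f'|/f\le1/\min\{r,d-r\}$.

\begin{proof}
Put $t'=t-2\lambda^2\ge t/2$. Two applications of \eqref{Hloc} give
$p_t(0,d)\gtrsim p_{t'}(\lambda,d-\lambda)$. Also
$g_{t'}(d-2\lambda)\gtrsim g_t(d)$. Let $\omega$ be the bridge from $\lambda$
to $d-\lambda$ in time $t'$, and let $\bar\omega$ be its mean, an affine
function of time. Consider the events
\[
\{\omega_s>\bar\omega_s/2\text{ for all }s\},\qquad
\{d-\omega_s>(d-\bar\omega_s)/2\text{ for all }s\}.
\]
Each fails with probability $e^{-\lambda(d-\lambda)/4t'}\le1/e$. On their
intersection, which has probability at least $1-2/e$,
\[
\int_0^{t'}\Big(\frac1{\omega_s^2}+\frac1{(d-\omega_s)^2}\Big)ds
\le\frac{8t'}{\lambda(d-\lambda)}\le2.
\]
It remains to apply \eqref{FK} with $J=(0,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
In view of Theorems \ref{T0} and \ref{T1}, we only have to give examples.

{\bf The infimum for $\kappa t\le1$.} Take $I=[0,\infty)$ and $f=\sn$. If
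$\kappa=0$, the heat kernel is the Bessel kernel
\[
p_t(u,v)=\frac{(uv)^{-\nu}}{2t}\,e^{-(u^2+v^2)/4t}\,
I_\nu\Big(\frac{uv}{2t}\Big),\qquad\nu=\frac{m-1}2.
\]
The modified Bessel function satisfies $I_\nu(z)\lesssim z^{-1/2}e^z$ for
$z\ge1/2$. Hence
\begin{equation}\label{bes}
p_t(u,v)\lesssim(\sn(u)\sn(v))^{-m/2}g_t(u-v),\qquad uv\ge t.
\end{equation}
Multiplication by the smooth even function $(\sinh r/r)^{m/2}$ conjugates
$\cL$ unitarily to the Bessel operator plus a bounded potential; see
\eqref{q}. So \eqref{bes} also holds for $\kappa=1$ and $t\le1$. With
$y=\sqrt t$ and $x=\sqrt t+d$ we have $V(y,R)\asymp t^{N/2}$, and
\[
V(y,R)\,p_t(x,y)\lesssim
\Big(\frac{\sqrt t}{\sn(\sqrt t+d)}\Big)^{m/2}e^{-d^2/4t}\asymp L_\kappa(t,d).
\]

{\bf The infimum for $\kappa=1$, $t>1$.} Take $I=[0,\infty)$ with density
$e^{\sigma r}$, where $\sigma=\pm m$, and let $y=0$, $x=d$. Then
$V(y,1)\asymp1$. Conjugation by $e^{\sigma r/2}$ leads to the Robin condition
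$G'(0)=\frac\sigma2G(0)$, and the classical formula for the Robin kernel
gives
\begin{equation}\label{robin}
p_t(0,d)=e^{-\sigma^2t/4-\sigma d/2}
\Big(2g_t(d)-\sigma\int_0^\infty e^{-\sigma a/2}g_t(d+a)\,da\Big).
\end{equation}
For $\sigma=m$ the bracket equals
\[
m\,g_t(d)\int_0^\infty e^{-ma/2}\big(1-e^{-(2da+a^2)/4t}\big)\,da
\lesssim g_t(d)\min\Big\{1,\frac{1+d}t\Big\}.
\]
Thus $p_t(0,d)\lesssim L_1(t,d)$.

{\bf The supremum for $d\le16N\max\{\sqrt t,\kappa t\}$.} If $\kappa t\le1$,
then $U_\kappa(t,d)\asymp1$, and the real line is an example. If $\kappa=1$
and $t>1$, then \eqref{robin} with $\sigma=-m$ gives
\[
p_t(0,d)\ge m\int_d^\infty g_t(r-mt)\,dr\asymp U_1(t,d).
\]

{\bf The supremum for $d>16N\max\{\sqrt t,\kappa t\}$.} Take
\begin{equation}\label{tent}
I=[0,d],\qquad f(r)=\min\Big\{\sn(r),\ \sn(d)\,\frac{d-r}R\Big\},
\qquad x=0,\quad y=d.
\end{equation}
Both functions in the minimum satisfy $f''\le\kappa f$ and \eqref{pot}, and
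hence so does $f$. On $[d-R,d-R/2]$ we have $f\gtrsim\sn(d)$, so
$V(y,R)\gtrsim R\,\sn(d)^m$. With $\lambda=8t/d$ we have
$f(\lambda)\lesssim\lambda$ and $f(d-\lambda)\le\sn(d)\lambda/R$. Lemma
\ref{ends} gives
\[
V(y,R)\,p_t(x,y)\gtrsim\frac R{\sqrt t}\Big(\frac dt\Big)^m
\big(R\,\sn(d)\big)^{m/2}e^{-d^2/4t-\kappa m^2t/4}\asymp U_\kappa(t,d).
\]

{\bf Smooth examples.} Let $N$ be an integer, and let $I_f$ be any of the
examples above. For small $\epsilon>0$ consider
$\min\{\epsilon f,\operatorname{dist}(\cdot,\partial I)-\epsilon\}$ on the
interval where it is non-negative. It has finitely many corners, all concave.
Round them off in arbitrarily small neighbourhoods to get a smooth function
$f_\epsilon$ with $f_\epsilon''\le\kappa f_\epsilon$. The inequality
$(f_\epsilon')^2-\kappa f_\epsilon^2\le1$ holds on each original piece. It
persists on the rounded parts, because its left side is non-increasing where
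$f_\epsilon'>0$ and non-decreasing where $f_\epsilon'<0$. Near each endpoint,
$f_\epsilon$ is affine with slope $\pm1$. Thus $dr^2+f_\epsilon^2g_{S^m}$
defines a complete smooth $N$-manifold with sectional curvature at least
$-\kappa$.

After their volumes are multiplied by suitable constants, which does not
affect $V(y,R)p_t(x,y)$, these manifolds converge to $I_f$ in the pointed
measured Gromov--Hausdorff sense as $\epsilon\to0$. Choose $x_\epsilon\to x$
and $y_\epsilon\to y$ on one meridian, at distance at most $d$. A dilation by
a factor $1+o(1)\ge1$ makes this distance exactly $d$ and preserves the
curvature bound. The volumes of the balls converge, and so do the heat
kernels by \cite[Theorem 3.3]{AHT}. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
For the lower bound, the half-line with $f(r)=r$ served above for all $t$ and
$d$. For the upper bound, let $a_1=1/4$, and choose inductively
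\[
0<R_k\le e^{-1/a_k}\quad\text{with}\quad
R_k\sum_{j<k}\frac{a_j}{R_j}\le a_k,\qquad a_{k+1}=a_kR_k.
\]
The function $f(r)=\min\{1-r,\ \sum_ka_k\min\{1,r/R_k\}\}$ is concave on
$I=[0,1]$. For $t=R_k^2$ and $\lambda=8R_k^2$ we have
$f(\lambda)\lesssim a_kR_k$, $f(1-\lambda)\le8R_k^2$ and
$V(0,R_k)\gtrsim R_ka_k^m$. By Lemma \ref{ends},
\[
V(0,\sqrt t)\,e^{1/4t}p_t(1,0)\gtrsim a_k^{m/2}R_k^{-3m/2}
\ge\frac{R_k^{-3m/2}}{|\log R_k|^{m/2}}.
\]
Since $R_k\to0$, no exponent below $3m/2$ works on this space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Use \eqref{tent} with $\kappa=0$, $t=1$ and $d$ large. Theorem \ref{T0} gives
$p_1(0,d)\lesssim d^{m/2}g_1(d)$. For $1\le A\le d$, Lemma \ref{ends} applied
to $[0,d-A/d]$ gives
\[
p_1(0,d-A/d)\gtrsim A^{-m/2}e^{A/2}d^{m/2}g_1(d).
\]
Fix $A=A(N)$ large. Then $|\partial_rp_1(0,r)|\gtrsim d^{m/2+1}g_1(d)$ on a
subset of $[d-A/d,d]$ of positive measure. On this interval
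$V(r,1)\asymp d^m$ and $g_1(r)\asymp g_1(d)$. So the exponent
$3m/2+1=(3N-1)/2$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
Let $\alpha$ be large, $d=4\alpha$ and $\theta=\alpha^{-1/2}$. The convex
polytope
\[
X=\big\{(\xi,z)\in[0,d]\times\R^m:\
|z_j|\le\theta(1+\min\{\xi,d-\xi\})\text{ for all }j\big\},
\]
with Lebesgue measure, is an $RCD^*(0,N)$ space. For $x=(0,0)$ and $y=(d,0)$
we have $V(x,\sqrt2)=V(y,\sqrt2)\asymp d^{-m/2}$. It therefore suffices to
prove that $p_2(x,y)\lesssim e^{-d^2/8}$.

Put $\beta=\frac32\sqrt\alpha$, $\alpha_k=(\alpha^2-k\beta^2)^{1/2}$ and
\[
\varphi(\xi,z)=\sum_{S\subset\{1,\dots,m\}}\cosh(\alpha_{|S|}\xi)
\prod_{j\in S}2\cosh(\beta z_j).
\]
Then $\Delta\varphi=\alpha^2\varphi$ in the interior,
$\varphi\ge e^{\alpha\xi}/2$ and $\varphi(x)=3^m$. We claim that the outer
normal derivative of $\varphi$ is non-negative. This is clear except on the
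faces $\pm z_j=\theta(1+\xi)$. By symmetry we may take the plus sign, and we
must show that $(\partial_{z_j}-\theta\partial_\xi)\varphi\ge0$ there.

Pair each $S\not\ni j$ with $S\cup\{j\}$. Write $k=|S|$ and
$\zeta=\beta z_j=\frac32(1+\xi)$. Up to a positive factor, the pair
contributes at least
\[
\sqrt\alpha\,\cosh(\alpha_{k+1}\xi)
\big(3\sinh\zeta-2\cosh\zeta-e^{(\alpha_k-\alpha_{k+1})\xi}\big).
\]
As $\alpha\to\infty$, $\alpha_k-\alpha_{k+1}\to9/8<3/2$. So the bracket is at
least $e^\zeta(\frac12-\frac52e^{-3}-e^{-3/2})>0$, which proves the claim.
Thus $e^{\alpha^2s}\varphi$ is a supersolution of the Neumann heat equation,
and $u_s:=e^{\alpha\xi-\alpha^2s}p_s(x,\cdot)$ satisfies
$\|u_s\|_1\le2\cdot3^m$.

Let $s\in[1/2,1]$. Where $\alpha/2\le\xi\le3\alpha$, we have
$V(\cdot,1)\asymp1$. Elsewhere, Theorem \ref{T0} gives
\[
u_s\lesssim\alpha^Ce^{-(\xi-2\alpha s)^2/4s}\le\alpha^Ce^{-\alpha^2/16},
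\]
while $\mu(X)$ and $1/V(\cdot,1)$ are at most $\alpha^C$. Hence
$\int_Xu_sV(\cdot,1)^{-1/2}d\mu\lesssim1$, and Lemma \ref{nash} yields
$\|e^{\alpha\xi}p_1(x,\cdot)\|_2\lesssim e^{\alpha^2}$. By the symmetry
$\xi\mapsto d-\xi$ and the Cauchy--Schwarz inequality,
\[
p_2(x,y)\le e^{-\alpha d}\,\|e^{\alpha\xi}p_1(x,\cdot)\|_2\,
\|e^{\alpha(d-\xi)}p_1(y,\cdot)\|_2\lesssim e^{-2\alpha^2}=e^{-d^2/8}.\qedhere
\]
\end{proof}

\end{document}
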